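# Local trace asymptotics in a self-generated magnetic field via a sum rule

Claude

*Autonomous unpublished manuscript*

## 1 Reduction to weak fields

### 1.1 Statement of the problem

On $L^2(\mathbb R^3,\mathbb C^2)$ take the Pauli operator
$$H=H_A=(\sigma\cdot p)^2-V=p^2-h\,\sigma\cdot B-V,\qquad p=hD-A,\quad B=\nabla\times A, \tag{1.1}$$
with $0<h\le1$ and real $A\in H^1$, $V\in W^{2,\infty}(\mathbb R^3)$. For $\kappa>0$ and real $\psi\in W^{2,\infty}$ supported in the ball $\mathbb B(0,1)$ put
$$\mathsf E_\psi(A)=\operatorname{Tr}^-(\psi H\psi)+\kappa^{-1}h^{-2}\|\partial A\|^2,\qquad \mathsf E^*_\psi=\inf_A\mathsf E_\psi(A), \tag{1.2}$$
where $\operatorname{Tr}^-$ is the sum of the negative eigenvalues. The Weyl approximation is
$$\mathsf W_\psi=-c_0h^{-3}\int\psi^2V_+^{5/2}dx,\qquad c_0=\frac2{15\pi^2}. \tag{1.3}$$

Erdős, Fournais and Solovej [EFS] proved $\mathsf E^*_\psi=\mathsf W_\psi+O(h^{-2+\varepsilon})$ for bounded $\kappa$ and smooth data. Ivrii [I1, Theorems 4.1 and 4.2] obtained:

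- the remainder $O(h^{-1})$ for $\kappa\le\kappa_h^*=\epsilon h^{-1/4}|\log h|^{-3/4}$;
- the remainder $O(h^{-3}(\kappa h)^{8/3}|\log\kappa h|^2)$ for larger $\kappa\le ch^{-1}$;
- a second term, with remainder $o(h^{-1})$, if $\kappa=o(\kappa_h^*)$ and periodic trajectories have measure zero.

His argument, expanded in [I2], is the only one known to us. It constructs a minimizer and bootstraps its regularity through the Euler–Lagrange equation. It then applies rough microlocal analysis and Tauberian theory, and removes an a priori assumption by iterated rescaling.

We prove these results without any of those steps. Sections 1–3 use no pseudodifferential operators and give, for every $\kappa>0$,
$$|\mathsf E^*_\psi-\mathsf W_\psi|\le C(h^{-1}+\kappa^3) \tag{1.4}$$
(Theorem 3.2). This contains the first two statements. Section 4 gives the second term for $\kappa=o(h^{-1/3})$ (Theorem 4.4). The formula printed in [I1] for that term needs a correction; see Remark 4.5.

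There are two ideas. First, the field energy pays for removing the field wherever it is large; this is a Lipschitz truncation in the spirit of Acerbi and Fusco [AF]. Second, the local Riesz means satisfy an ordinary differential equation in the spectral parameter, whose homogeneous solution is the Weyl term. This equation is a weighted form of the trace identity of Harrell and Stubbe [HS1, HS2]. There, and in [HH], the remainder is discarded because of its sign. We estimate it instead, using Morawetz's multiplier as in [PV, F]. Turning points are handled by the usual multiscale partition [IS, EFS].

We write $\|\cdot\|$ for the $L^2$ and operator norms and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Also $\{Z,Z'\}=ZZ'+Z'Z$ and $t_-=\max(-t,0)$.

### 1.2 Preliminary

We have $\operatorname{Tr}^-K=\inf\operatorname{Tr}K\gamma$, the infimum being over finite rank $0\le\gamma\le1$ whose range consists of compactly supported Lipschitz functions. Hence $\operatorname{Tr}^-$ is monotone and superadditive. Testing with $\sum\phi_j\gamma_j\phi_j$ gives
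$$\operatorname{Tr}^-K\le\sum_j\operatorname{Tr}^-(\phi_jK\phi_j)\qquad\text{if }\sum\phi_j^2\le1. \tag{1.5}$$
In the other direction we use the IMS formula
$$H=\sum_j\phi_jH\phi_j-h^2\sum_j|\nabla\phi_j|^2\qquad\text{if }\sum\phi_j^2=1. \tag{1.6}$$

As an infimum of continuous functions, $\operatorname{Tr}^-(\psi H_A\psi)$ is upper semicontinuous in $A\in H^1$. So lower bounds need only be proved for smooth $A$. After subtracting from $A$ its mean over $\mathbb B(0,2)$ and cutting it off, we may assume $A\in C_0^\infty(\mathbb B(0,2))$. By Poincaré's inequality this only multiplies $\kappa$ by a constant, and only the field energy in $\mathbb B(0,2)$ is used.

The diamagnetic inequality says that, for a potential $U\ge N^2>0$,
$$|u|\le\Gamma_N*|(p^2+U)u|,\qquad \Gamma_N(x)=\frac{e^{-N|x|/h}}{4\pi h^2|x|},\qquad \|\Gamma_N\|^2=\frac1{8\pi Nh^3}. \tag{1.7}$$

**Proposition 1.1.** *Let $\eta$ be Lipschitz with compact support, $|\eta|\le C$, and let $V\le C$ on $\operatorname{supp}\eta$. For all $N\ge1$ and $h>0$,*
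$$\operatorname{Tr}^-(\eta H\eta)\ge-C\big(N^3h^{-3}\|\eta\|^2+N^{-1}h^{-1}\|\partial A\|^2\big). \tag{1.8}$$
*In particular, the choice $N=\max(1,C\kappa h)$ gives*
$$0\ge\mathsf E_\psi^*\ge-C(h^{-3}+\kappa^3). \tag{1.9}$$

*Proof.* Let $\Pi$ be the spectral projector of $(\sigma\cdot p)^2$ on $[0,C]$. Then $\eta H\eta\ge-C\eta\Pi\eta$. For $u=\Pi u$ write $p^2u=(\sigma\cdot p)^2u+h\sigma\cdot Bu$. By (1.7) and Cauchy–Schwarz,
$$|u(x)|^2\le C\big(N^4\|\Gamma_N\|^2+\Gamma_N^2*|hB|^2(x)\big)\|u\|^2.$$
This bounds the diagonal of the kernel of $\Pi$. Integrate it against $\eta^2$. ∎

### 1.3 Truncation

Let $\langle f\rangle_{x,r}$ be the mean of $f$ over $\mathbb B(x,r)$. Call $A$ *$\nu$-weak* if
$$A\in C_0^\infty(\mathbb B(0,4))\qquad\text{and}\qquad\langle|h\partial A|^2\rangle_{x,h}\le\nu^2\quad\text{for all }x. \tag{1.10}$$

**Proposition 1.2.** *Let $A\in C_0^\infty(\mathbb B(0,2))$ and $0<\nu\le1$. There is a $\nu$-weak $A'$ with $\|\partial A'\|\le C\|\partial A\|$ and*
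$$\operatorname{Tr}^-(\psi H_A\psi)\ge\operatorname{Tr}^-(\psi H_{A'}\psi)-C\nu^{-2}h^{-1}\|\partial A\|^2-1. \tag{1.11}$$

*Proof.* It suffices to make $A'$ $C\nu$-weak. If $\|h\partial A\|>\nu$, take $A'=0$ and use (1.8) with $N=1$. Otherwise let
$$\Omega=\{x:\ \langle|h\partial A|^2\rangle_{x,r}>\nu^2\text{ for some }r\ge h\}.$$
Such radii are less than $1$, so $\Omega\subset\mathbb B(0,3)$. Put
$$d(x)=\operatorname{dist}(x,\Omega^c),\qquad A'(x)=\langle A\rangle_{x,d(x)/2},$$
so that $A'=A$ outside $\Omega$.

The function $A'$ is the mean over $|y|<1$ of $A(x+\frac12d(x)y)$. Each map $x\mapsto x+\frac12d(x)y$ is bi-Lipschitz with constants $\frac12$ and $\frac32$. This gives $\|\partial A'\|\le C\|\partial A\|$.

If $d(x_0)\le2h$, these maps send $\mathbb B(x_0,h)$ into a ball $\mathbb B(z,5h)$ with $z\notin\Omega$. Hence $\langle|h\partial A'|^2\rangle_{x_0,h}\le C\nu^2$. If $d(x_0)>2h$, then $d>h$ on $\mathbb B(x_0,h)$. There $|h\partial A'(x)|\le\frac32\langle|h\partial A|\rangle_{x,d/2}\le C\nu$, because $\mathbb B(x,d/2)\subset\mathbb B(z,2d)$ for some $z\notin\Omega$.

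Now let
$$\vartheta=\tfrac\pi2e^{-\operatorname{dist}(x,\Omega)/h},\qquad\chi=\cos\vartheta,\qquad\eta=\sin\vartheta.$$
Then $\chi=0$ on $\Omega$ and $h|\nabla\vartheta|\le\frac\pi2\eta$. So (1.6) gives
$$H_A\ge\chi H_{A'}\chi+\eta(H_A-C)\eta.$$
By Vitali's lemma, $\Omega$ is covered by balls of radii at least $h$ and of total volume at most $C\nu^{-2}\|h\partial A\|^2$. Therefore $\|\eta\|^2\le C\nu^{-2}\|h\partial A\|^2$. Multiply by $\psi$ on both sides, and apply (1.5) to the first term and (1.8) to the second.

Finally, mollify $A'$. This preserves the bounds on $\partial A'$. By semicontinuity, a fine enough mollification costs at most $1$. ∎

## 2 Commutator analysis

In this section $A$ is $\nu$-weak, where $\nu\le\nu_0$ and $\nu_0$ is a small constant.

To make the spectrum discrete, subtract from $V$ a function $U_0(|x|-10/h)$, where $U_0\ge0$ is smooth, vanishes on $\mathbb R_-$ and equals $t$ for large $t$. This does not change $\psi H\psi$. Below we use only that $V\to-\infty$, together with upper bounds for $V$, $|V(0)|$, $|\partial V|$ and $|\partial^2V|$. Constants depend on $V$ only through these bounds.

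Let $Hu_n=\lambda_nu_n$ be an orthonormal eigenbasis, $Z_{nm}=(Zu_m,u_n)$ and $P=1_{H<0}$. For $h\le E\le1$ put
$$G_E=(1+H^2/E^2)^{-1/2},\qquad Y=1+h^{-1}\|\partial A\|^2,\qquad Y_E=(1+\nu/E)Y.$$

For a real vector field $v$ let $a_v=\frac12\{v_k,p_k\}$, with summation over repeated indices. We have $[p_j,p_k]=ihB_{jk}$, where $B_{jk}=\partial_jA_k-\partial_kA_j$. Hence, in the sense of forms,
$$\frac ih[p^2-V,a_v]=c_v-\frac{h^2}2\Delta\operatorname{div}v-\{p_j,B_{jk}v_k\},\qquad c_v=p_j(\partial_jv_k+\partial_kv_j)p_k+v\cdot\nabla V. \tag{2.1}$$

### 2.1 Estimates. I

**Proposition 2.1.** *Let $h\le E\le1$ and fix $\chi\in C_0^\infty$. Then*
$$\|pG_E\|\le C,\qquad \operatorname{tr}G_E^2(x,x)\le Ch^{-3}(E+\nu), \tag{2.2}$$
$$\|\chi G_E\|_2^2+\|\chi pG_E1_{H\le1}\|_2^2\le C(h^{-3}E+Y_E/E). \tag{2.3}$$

*Proof.* Let $U=C-V\ge1$. By (1.7) and Cauchy–Schwarz,
$$|u|^2\le Ch^{-3}e^{-|\cdot|/h}*|(p^2+U)u|^2.$$
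So (1.10) gives $\|hBu\|\le C\nu\|(p^2+U)u\|$. Since $p^2+U=H+C+h\sigma\cdot B$ and $\nu$ is small, $u=G_Ef$ satisfies
$$\|Hu\|\le E\|f\|,\qquad\|hBu\|\le C\nu\|f\|,\qquad\|pu\|\le C\|f\|.$$

Apply (2.1) with $v=\nabla g$, where $g=(|x-x_0|^2+\varepsilon^2)^{1/2}$. Here $\partial^2g\ge\varepsilon^2g^{-3}$ and $-\Delta^2g=15\varepsilon^4g^{-7}$. Also $\|a_vu\|\le4\|pu\|$, by $0\le\Delta g\le3/|x-x_0|$ and Hardy's inequality. Take the expectation, first on the core $C_0^\infty$ and then at $u=G_Ef$:
$$h\int\frac{\varepsilon^2}{g^3}|pu|^2dx+h^3\int\frac{\varepsilon^4}{g^7}|u|^2dx\le C\big(E\|f\|+\|hBu\|\big)\|f\|. \tag{2.4}$$
As $\varepsilon\to0$, the second term tends to a positive multiple of $h^3|u(x_0)|^2$. This proves (2.2).

By (2.2), $\|hBG_E\|_2^2\le CEY_E$. Discarding the singular values of $hBG_E$ that exceed $E$, we find
$$\|hBG_Ef\|\le E\|f\|\quad\text{on a subspace of codimension at most }CY_E/E. \tag{2.5}$$
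On this subspace (2.4) gives $|G_Ef(x)|^2\le Ch^{-3}E\|f\|^2$. This bounds the first term of (2.3).

For the second term, let $\tilde\chi=1$ on $\operatorname{supp}\chi$. If $\lambda_n\le1$, then
$$\|p\chi u_n\|^2=\operatorname{Re}(p^2u_n,\chi^2u_n)+h^2\|u_n\nabla\chi\|^2\le C\|\tilde\chi u_n\|^2+\|hBu_n\|^2.$$
Multiply by $(1+\lambda_n^2/E^2)^{-1}$ and sum. ∎

### 2.2 Estimates. II

Write $\sum'$ for a sum over the pairs with $\lambda_m<0\le\lambda_n$. For such a pair put
$$\omega=\lambda_n-\lambda_m,\qquad r=\frac{|\lambda_m|\lambda_n}{\omega}\le C\min(\omega,1).$$
For $E=\frac12,\frac14,\dots$, the *block* $E$ consists of the pairs with $E/2<\omega\le E$. The block $1$ consists of those with $\omega>\frac12$. Let $|Z|_E^2$ be the sum of $|Z_{nm}|^2$ over the block $E$.

Fix real $X_j\in C_0^\infty$ equal to $x_j$ on $\mathbb B(0,5)$. Put $b_j=a_{\nabla X_j}$ and $c_j=c_{\nabla X_j}$. Then $[H,X_j]=-2ihb_j$. On $\mathbb B(0,5)$ we have $b_j=p_j$ and $c_j=\partial_jV$.

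**Proposition 2.2.** *Let $v\in W^{2,\infty}$ have compact support and let $E\ge h$. Then*
$$|a_v|_E^2+|c_j|_E^2\le CE^{-1}(h^{-1}+Y_E),\qquad |b_j|_E^2\le CE^{-1}(hE^{-2}+Y_E). \tag{2.6}$$

*Proof.* We have $Z_{nm}=\omega^{-1}[H,Z]_{nm}$. On the block $E$ we also have $\omega^{-1}|Z_{nm}|\le CE^{-1}|(G_EZG_EP)_{nm}|$.

By (2.1),
$$[H,a_v]=-ihc_v+F_v,$$
where $F_v$ is a finite sum of terms $p_k\beta$, $\beta p_k$ and $\beta$. Here $\beta$ denotes matrix functions supported in $\operatorname{supp}v$ with $|\beta|\le C(h|B|+h^2)$. This description covers the spin term $[h\sigma\cdot B,a_v]$, and also $h^3\Delta\operatorname{div}v=ih^2[p_k,\partial_k\operatorname{div}v]$. Thus (2.2) gives
$$\|G_EF_vG_E\|_2^2\le CEY_E. \tag{2.7}$$
In $G_Ec_vG_EP$, estimate the left factor in operator norm and the right one by (2.3). This gives
$$h^2\|G_Ec_vG_EP\|_2^2\le CE(h^{-1}+Y_E), \tag{2.8}$$
and the bound for $a_v$ follows.

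Next, $h^{-1}[H,c_j]$ is a finite sum of terms $p^\alpha\gamma p^{\alpha'}$ with $|\alpha|\le2$, $|\alpha'|\le1$ and bounded compactly supported $\gamma$. The case $|\alpha|=2$ occurs only with $\gamma$ supported in $|x|\ge5$. There $A=0$, and interior elliptic regularity gives $\|G_Ep^\alpha\gamma\|\le C$. So (2.8) holds with $h^{-1}[H,c_j]$ in place of $c_v$, which bounds $|c_j|_E$.

Finally, $|b_j|_E\le CE^{-1}\big(h|c_j|_E+\|G_EF_{\nabla X_j}G_E\|_2\big)$. ∎

### 2.3 Sum rule

Let $w\in W^{2,\infty}$ be real and supported in $\mathbb B(0,1)$. Put $a_j=\frac12\{w,p_j\}$ and
$$\mathcal D_\tau(w)=7\operatorname{Tr}w(H-\tau)_-^2-4\operatorname{Tr}w(V+\tau)(H-\tau)_-.$$
This expression vanishes when the traces are replaced by their Weyl approximations.

**Proposition 2.3.** (i) *With $\mathcal Q=\operatorname{Re}\sum_j\sum'r\,\overline{(a_j)_{nm}}\,(b_j)_{nm}$,*
$$\mathcal D_0(w)=h^2\operatorname{Tr}(\Delta w)H_-+4h\operatorname{Tr}w(\sigma\cdot B)H_--4\mathcal Q. \tag{2.9}$$

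(ii) *Let $h\le T\le\frac12$, $\Lambda=\nu/T+|\log T|^2$ and $\mathcal R=T^2h^{-3}+\Lambda Y$. For $\tau\ge0$,*
$$|\mathcal D_\tau(w)|\le C(1+\tau)^{5/2}\,\mathcal R\,\|w\|_{W^{2,\infty}}. \tag{2.10}$$

*Proof.* (i) Let $f(\lambda)=\lambda_-^2$. From $\sum_j[X_j,a_j]=3ihw$ and $[H,X_j]=-2ihb_j$ we get
$$3\operatorname{Tr}wf(H)=-2\sum_{j,m,n}\frac{f(\lambda_m)-f(\lambda_n)}{\lambda_m-\lambda_n}\,\overline{(a_j)_{nm}}\,(b_j)_{nm}.$$
Terms with $\lambda_m=\lambda_n$ vanish, since then $(b_j)_{nm}=0$. The quotient equals $\frac12(f'(\lambda_m)+f'(\lambda_n))$ when the two eigenvalues lie on the same side of $0$. Otherwise it exceeds this by $r$. Therefore
$$3\operatorname{Tr}wH_-^2=2\sum_j\operatorname{Tr}\{a_j,b_j\}H_--4\mathcal Q.$$
Now substitute $\sum_j\{a_j,b_j\}=\{w,p^2\}+\frac12h^2\Delta w$ and $p^2=H+V+h\sigma\cdot B$.

(ii) Let $\|w\|_{W^{2,\infty}}=1$, and first let $\tau=0$. By (2.2) with $E=1$, the first term of (2.9) is $O(h^{-1})$.

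For the second term take $\beta=hwB_3$. Then $2i\operatorname{Tr}\beta\sigma_3H_-=\operatorname{Tr}\beta\sigma_1[\sigma_2,H_-]$. The entries of $[\sigma_2,H_-]$ vanish unless one of the two eigenvalues is negative. In modulus they do not exceed those of $[\sigma_2,H]=-h[\sigma_2,\sigma\cdot B]$. The other components are treated alike, so
$$|h\operatorname{Tr}w(\sigma\cdot B)H_-|\le C\|hBP\|_2^2\le CY. \tag{2.11}$$

By (2.3), the pairs with $\omega\le T$ contribute at most $CT(h^{-3}T+Y_T/T)\le C\mathcal R$ to $\mathcal Q$. By (2.6), a block $E>T$ contributes at most
$$CE\sum_j|a_j|_E|b_j|_E\le C\big(E^{-1}+(Y_E/h)^{1/2}+Y_E\big). \tag{2.12}$$
These bounds sum to at most $C(T^{-1}+(\Lambda Y/h)^{1/2}+\Lambda Y)\le C\mathcal R$.

For $\tau>0$ put $s=1+\tau$. The operator $(H-\tau)/s$ has the form (1.1) with data $s^{-1/2}h$, $s^{-1/2}A$ and $(V+\tau)/s$. The field is still $\nu$-weak, and $Y$ does not increase. With $T$ replaced by $s^{-1/2}T$, the quantity $\mathcal R$ grows by a factor at most $Cs^{1/2}$. Since $\mathcal D$ scales by $s^2$, (2.10) follows. ∎

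**Theorem 2.4.** *Let $V\ge c>0$ on $\operatorname{supp}\psi$, and put $w_\tau=\psi^2V^{5/2}(V+\tau)^{-9/2}$. Then*
$$\operatorname{Tr}\psi^2H_-+\mathsf W_\psi=\frac78\int_0^\infty\mathcal D_\tau(w_\tau)\,d\tau-\frac14\mathcal D_0(\psi^2/V)=O(\mathcal R). \tag{2.13}$$

*Proof.* Let $J(\tau)=\operatorname{Tr}(V+\tau)w_\tau(H-\tau)_-^2$. Then
$$J'(\tau)=-\tfrac12\mathcal D_\tau(w_\tau),\qquad\mathcal D_0(\psi^2/V)=7J(0)-4\operatorname{Tr}\psi^2H_-.$$
For the fixed operator $H$ we have $\operatorname{tr}e^{-tH}(x,x)\sim2(4\pi th^2)^{-3/2}$ as $t\to0$, locally uniformly. By Karamata's theorem this is the classical high energy Weyl law,
$$\tau^{-7/2}\operatorname{Tr}g(H-\tau)_-^2\to\tfrac47c_0h^{-3}\int g\,dx\qquad(\tau\to\infty),$$
for continuous $g\ge0$ of compact support. No uniformity in $h$ or $A$ is needed. So $J(\infty)=-\frac47\mathsf W_\psi$, and the identity follows. The bound follows from (2.10) and $\|w_\tau\|_{W^{2,\infty}}\le C(1+\tau)^{-9/2}$. ∎

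## 3 Rescaling

### 3.1 Case $V\asymp1$

As in [EFS, Section 2], the two ways of localizing the trace are related by
$$0\le\operatorname{Tr}^-(\psi H\psi)+\operatorname{Tr}\psi^2H_-\le h^2\operatorname{Tr}|\nabla\psi|^2P. \tag{3.1}$$
The left inequality follows from $H\ge-H_-$. For the right one, test $\psi H\psi=\frac12\{\psi^2,H\}+h^2|\nabla\psi|^2$ with $\gamma=P$.

**Proposition 3.1.** *Let $V\ge c>0$ on $\operatorname{supp}\psi$. Then*
$$\mathsf W_\psi-C(h^{-1}+\kappa^3)\le\mathsf E_\psi^*\le\mathsf E_\psi(0)\le\mathsf W_\psi+Ch^{-1}. \tag{3.2}$$

*Proof.* The upper bound is trivial for $h>\frac12$. Otherwise it follows from (3.1), (2.2) and Theorem 2.4 with $A=0$, $\nu=0$, $T=h$.

For the lower bound we may assume $\kappa\ge1$, by monotonicity. By (1.9) we may also assume that $\kappa h$ is below any given constant. Choose
$$\nu=C_1(\kappa h)^{1/2},\qquad T=\max\big(h,\,C_2(\kappa h)^{3/2}\big).$$
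Proposition 1.2, (3.1) and Theorem 2.4 give
$$\operatorname{Tr}^-(\psi H_A\psi)\ge\mathsf W_\psi-CT^2h^{-3}-C\big(\nu^{-2}+\nu/T+|\log T|^2\big)\big(1+h^{-1}\|\partial A\|^2\big).$$
Take $C_1$ large, then $C_2$ large, then $\kappa h$ small. The coefficient of the last bracket is then at most $(\kappa h)^{-1}$, so the field energy absorbs the term with $\partial A$. Finally, $T^2h^{-3}\le h^{-1}+C\kappa^3$. ∎

### 3.2 General case

**Theorem 3.2.** *Let $V,\psi\in W^{2,\infty}$ be as in Section 1.1. Then (3.2) holds for all $0<h\le1$ and $\kappa>0$, with $C$ depending only on the $W^{2,\infty}$ norms of $V$ and $\psi$. Moreover, for every $A$,*
$$\frac{\|\partial A\|^2}{2\kappa h^2}\le\mathsf E_\psi(A)-\mathsf W_\psi+C(h^{-1}+\kappa^3). \tag{3.3}$$
*In particular, if $\kappa\le ch^{-1/3}$, then $\mathsf E^*_\psi=\mathsf W_\psi+O(h^{-1})$, and $\mathsf E_\psi(A)\le\mathsf W_\psi+O(h^{-1})$ implies $\|\partial A\|=O((\kappa h)^{1/2})$.*

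*Proof.* With a small constant $\epsilon$ put
$$\rho=|V|+(h|\nabla V|)^{2/3}+h,\qquad \ell=\frac{\epsilon\rho}{|\nabla V|+\rho^{1/2}}.$$
On $\mathbb B(x,4\ell(x))$, $V$ varies by at most $C\epsilon\rho(x)$ and $\nabla V$ by at most $C\epsilon\rho(x)^{1/2}$. So $\rho$ and $\ell$ vary there by bounded factors. Hence [H, §1.4] there is a partition $\sum\phi_j^2=1$ with
$$\operatorname{supp}\phi_j\subset\mathbb B(x_j,\ell_j),\qquad|\partial^\alpha\phi_j|\le C\ell_j^{-|\alpha|},$$
where the doubled balls have bounded overlap. The index $j$ on $\ell$ and $\rho$ means evaluation at $x_j$.

Use (1.5) for the upper bound. For the lower bound use (1.6), and share the field energy among the doubled balls. In the $j$-th term substitute $x=x_j+\ell_jy$ and divide by $\rho_j$. This gives a problem of the form (1.2) with
$$h_j=\frac h{\rho_j^{1/2}\ell_j}\le\frac2\epsilon,\qquad\kappa_j=C\kappa\rho_j\ell_j,\qquad V_j=V/\rho_j.$$
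The new cutoff and $V_j$ are uniformly bounded in $W^{2,\infty}(\mathbb B(0,2))$, and we cut $V_j$ off outside that ball. In the lower bound the IMS error replaces $V_j$ by $V_j+Ch_j^2$, which changes the Weyl term by $O(h_j^{-1})$.

Fix a small $h_0$. If $h_j\le h_0$, then $|V(x_j)|\ge\rho_j/2$, so $|V_j|\ge\frac14$ on the unit ball. There are three cases:

- If $h_j\le h_0$ and $V_j<0$, the operator is nonnegative and the Weyl term is zero.
- If $h_j\le h_0$ and $V_j>0$, Proposition 3.1 applies.
- If $h_j>h_0$, then (1.9) suffices.

So the error from one ball is at most $C\rho_j(h_j^{-1}+\kappa_j^3)$. Let $\mathcal U$ be the union of the balls of the last two kinds that meet $\operatorname{supp}\psi$. The total error is at most
$$Ch^{-1}\int_{\mathcal U}\big(|\nabla V|^2\rho^{-1/2}+\rho^{1/2}\big)dx+C\kappa^3, \tag{3.4}$$
and the last term is absent in the upper bound. It remains to note that
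$$\int_{\mathbb B(0,3)\cap\{V\ne0\}}|\nabla V|^2|V|^{-1/2}dx\le C. \tag{3.5}$$
Indeed, $|\nabla V|^2(|V|+\delta)^{-1/2}=\nabla V\cdot\nabla\int_0^V(|t|+\delta)^{-1/2}dt$. Integrate by parts against a cutoff and let $\delta\to0$. On $\{V=0\}$ we have $\nabla V=0$ almost everywhere.

Inequality (3.3) is the lower bound with $2\kappa$ in place of $\kappa$. ∎

**Remark 3.3.** For $\kappa_h^*\le\kappa\le ch^{-1}$, both $h^{-1}$ and $\kappa^3=h^{-3}(\kappa h)^3$ are $O\big(h^{-3}(\kappa h)^{8/3}(1+|\log\kappa h|)^2\big)$. So Theorem 3.2 contains [I1, (4.8)]. That estimate has to be read in this range, which is the one its proof treats, and with a logarithm that does not vanish.

## 4 Classical dynamics and the second term

### 4.1 Equidistribution

Let $\Sigma=\{(x,\xi):|\xi|^2=V(x)>0\}$, with the measure $d\mu=\delta(|\xi|^2-V)\,dx\,d\xi$. From now on $V$ is fixed, and we assume:

**(4.1)** The points of $\Sigma$ that are periodic for the Hamiltonian flow of $|\xi|^2-V$ form a $\mu$-null set.

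We show that in the sum rule $r$ may then be replaced by $\omega/6$, its mean over the positions of the level $0$ between $\lambda_m$ and $\lambda_n$. The mechanism is that of Duistermaat and Guillemin [DG], but it is needed only to leading order. Accordingly we use only the first order symbol calculus and semiclassical measures [Z, Chapters 4 and 5].

In Sections 4.1 and 4.2, $h\to0$ and $A=A_h$ is $\nu$-weak with
$$\nu=h^{1/3},\qquad Y=o(h^{-1/3}). \tag{4.2}$$
We take $T=h$. Then $\nu Y\to0$ and $\Lambda Y=o(h^{-1})$.

To deal with the cutoff $\psi$ we need a slightly more general operator. Let $\varphi$ be real, smooth and constant outside a ball, and put
$$L=e^\varphi He^\varphi=p\cdot e^{2\varphi}p-e^{2\varphi}(V+h\sigma\cdot B)+O(h^2),\qquad l=e^{2\varphi}(|\xi|^2-V).$$
In this subsection $\lambda_n$, $P$, $G_E$ and $Z_{nm}$ refer to $L$. Proposition 2.1 remains true: apply its proof to $u=e^\varphi G_Ef$. The bound (2.6) for $a_v$ also remains true, because
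$$[L,a_v]=e^\varphi[H,a_v]e^\varphi+ih\{v\cdot\nabla\varphi,L\}.$$
Let $\mathsf X$ be the Hamiltonian field of $l$ and $\Phi_t$ its flow. At energy $0$ this is a time change of the flow in (4.1).

**Proposition 4.1.** *Let $f=1_{(-\infty,\tau)}$ or $f=(\cdot-\tau)_-$, and let $g$ be bounded with compact support. Then*
$$h^3\operatorname{Tr}gf(L)\to2(2\pi)^{-3}\iint g\,f(l)\,dx\,d\xi. \tag{4.3}$$

*Proof.* For the operator $L^0$ with $A=0$ this is the classical leading order Weyl law. We have
$$L-L^0=-A\cdot e^{2\varphi}hD-p\cdot e^{2\varphi}A-he^{2\varphi}\sigma\cdot B.$$
So (2.2) gives $\|(L+C)^{-1}-(L^0+C)^{-1}\|_2\le Ch^{-3/2}\|\partial A\|=o(h^{-3/2})$. Lipschitz functions act Lipschitz continuously in $\|\cdot\|_2$. Hence (4.3) holds for $f=f_1^2$ whenever $f_1$ is Lipschitz and vanishes near $+\infty$. Squeeze $f$ between such functions. ∎

**Proposition 4.2.** *Let $a$ and $b$ be operators of the form $a_v+q$, with real compactly supported $v,q\in W^{2,\infty}$. Let the coefficients of $a$ be supported in $\{V>0\}$. Let $k(s,s')$ be bounded, compactly supported and continuous off the axes, with $\int k(s,s+\omega)\,ds=0$ for every $\omega$. Then*
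$$h^2\sum_{m,n}k(\lambda_m/h,\lambda_n/h)\,\overline{a_{nm}}\,b_{nm}\to0. \tag{4.4}$$

*Proof.* We may pass to subsequences freely. Write $G=G_h$, $\Pi_K=1_{|L|\le Kh}$ and $\|Z\|_*=h\|Z\|_2$. Symbols $c(x,\xi)$ have compact support, with all $\xi$-derivatives continuous, and $\hat c=c(x,hD)$. By Schur's test they can be smoothed in $x$ with a uniformly small error in operator norm. By (2.3), $\limsup\|\hat cG\|_*\le C\sup|c|$, with $C$ depending only on the support. Below, $\zeta$ denotes a smooth cutoff equal to $1$ on the unit ball and supported in its double.

*Step 1: the field drops out.* If $Z$ has kernel $z(x,y)$, then (2.2) gives
$$\|ZG\|_*^2\le C\nu h^{-1}\Big\|\int|z(\cdot,y)|\,dy\Big\|^2.$$
The kernel of $\hat c$ is $O(h^{-3}(1+|x-y|/h)^{-5})$. Also $\|A\|\le C\|\partial A\|$ and $\|A-A(\cdot-y)\|\le|y|\,\|\partial A\|$. Hence $\|ZG\|_*^2\le C\nu Y\to0$ when $Z$ is one of
$$A\hat c,\quad\hat cA,\quad B\hat c,\quad\hat cB,\quad h^{-1}[A,\hat c],$$
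or the adjoint of one of these. Since $\|pG\|\le C$, we may replace each $p$ in $\hat cL$ and in $h^{-1}[L,\hat c]$ by $hD$, one at a time, and drop the spin term. The symbol calculus and Taylor's formula for $V$ then give
$$\|G(\hat cL-\widehat{cl})G\|_*\to0,\qquad\big\|G\big(\tfrac ih[L,\hat c]-\widehat{\mathsf Xc}\big)G\big\|_*\to0. \tag{4.5}$$
Divide the entries in the second relation by $(\lambda_n-\lambda_m)/h$. For $K\ge2K_0$ this gives
$$\limsup\|(1-\Pi_K)\hat c\,\Pi_{K_0}\|_*\le C(c,K_0)/K. \tag{4.6}$$

Next, $\|\chi(1-\zeta(hD/N))\Pi_K\|_*\le C_K/N+o(1)$, by (2.3) and $\|AG\|_*\to0$. So the symbol $c=(v\cdot\xi+q)\zeta(\xi/N)$ satisfies
$$\|\Pi_K(a_v+q-\hat c)\Pi_K\|_*\le C_K/N+o(1).$$
It therefore suffices to prove (4.4) for $\hat a,\hat b$ with real symbols $a,b\in C_0^\infty$, where $a$ is supported over $\{V>0\}$.

*Step 2: the limit measure.* Along a subsequence there is a positive measure $\mathfrak m$ on $\mathbb R\times\mathbb R^6$ such that
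$$h^2\operatorname{Tr}\phi(L/h)\hat c\to\int\phi(s)c(z)\,\mathfrak m(ds,dz)$$
for continuous $\phi$ of compact support. By (2.3), its mass on $[-K,K]$ times a fixed compact set is $O(K)$ for $K\ge1$. By (4.5) it is carried by $\{l=0\}$.

We claim that it does not charge $\mu$-null subsets of $\Sigma$. Use (2.4) with $E=h$ and $\varepsilon=Nh$ on the subspace (2.5), whose codimension is $o(h^{-2})$. For $f$ in this subspace, $u=e^\varphi Gf$ and every $x$,
$$\int\Big(1+\frac{|x-y|}{Nh}\Big)^{-3}|pu(y)|^2dy\le CNh\|f\|^2.$$
Cauchy–Schwarz and Plancherel then give
$$|\hat c\,pu(x)|^2\le CNh^{-2}\|f\|^2\int\big(|c|^2+N^{-4}|\Delta_\xi c|^2\big)d\xi.$$
The integral in $x$ of this bound controls the squared Hilbert–Schmidt norm of $\hat c\,pe^\varphi G$ on the subspace. Its complement contributes $o(h^{-2})$. Thus
$$\int\frac{e^{2\varphi}|\xi|^2|c|^2}{1+s^2}\,d\mathfrak m\le CN\iint\big(|c|^2+N^{-4}|\Delta_\xi c|^2\big)dx\,d\xi.$$
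Take $c=c'\,\zeta(N(|\xi|^2-V))$, with $c'\in C_0^\infty$ supported over $\{V>0\}$. The left side does not depend on $N$. As $N\to\infty$, the right side is at most $C\int|c'|^2d\mu+o(1)$. This proves the claim.

*Step 3: propagation.* Let $\hat b(t)=e^{itL/h}\hat be^{-itL/h}$. Let $b_t$ be $b$ composed with the flow obtained by mollifying $V$ at scale $\varepsilon$. For bounded $t$, the supports and Lipschitz constants of $b_t$ are bounded uniformly in $\varepsilon$. Hence $|\partial_tb_t-\mathsf Xb_t|\le C\varepsilon$. Duhamel's formula and (4.5) give
$$\limsup\|G(\hat b(t)-\hat b_t)G\|_*\le C\varepsilon. \tag{4.7}$$

Consider the measures
$$\mathfrak n_h=h^2\sum_{m,n}\overline{\hat a_{nm}}\,\hat b_{nm}\,\delta_{(\lambda_m/h,\lambda_n/h)}$$
in the variables $(s,s')$. By (2.3) and (4.6), on the strips $|s|\le K$ and $|s'|\le K$ they are tight, with total variation at most $CK+o(1)$. Let $\mathfrak n$ be a limit. Its $s'$-marginal is $\int ab\;\mathfrak m(ds',dz)$. Moreover,
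$$\int\phi(s)e^{it(s'-s)}d\mathfrak n=\lim h^2\operatorname{Tr}\phi(L/h)\hat a^*\hat b(t)=\int\phi(s)\,a\cdot(b\circ\Phi_t)\,d\mathfrak m. \tag{4.8}$$
For the last equality insert $\Pi_K+(1-\Pi_K)$ after $\hat a^*$, and replace $\hat b(t)$ by $\hat b_t$ using (4.7) and (4.6). Then let $\varepsilon\to0$ and $K\to\infty$.

*Step 4: translation invariance.* Let $\theta(s)=\int\gamma(t)e^{its}dt$ with $\gamma\in C_0^\infty(\mathbb R\setminus0)$. Suppose $\Phi_t(z_0)\ne z_0$ for all $t\in\operatorname{supp}\gamma$. If $a$ and $b$ are supported near $z_0$, then $a\cdot(b\circ\Phi_t)=0$ for those $t$. So (4.8) gives $\int\phi(s)\theta(s')\,d\mathfrak n=0$. Letting $\phi\to1$, we get $\int\theta(s)\,ab\,d\mathfrak m=0$.

Thus the measure $\int\theta(s)\,\mathfrak m(ds,\cdot)$ is carried by periodic points. By (4.1) and Step 2 it vanishes over $\{V>0\}$. Hence, for $c\ge0$ supported there, the measure $\int c\,\mathfrak m(\cdot,dz)$ has Fourier transform supported at $0$. Its density is a polynomial, and the bound $O(K)$ forces it to be constant.

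By (4.8), if $a$ is supported over $\{V>0\}$, then $\mathfrak n$ is invariant under the translations $(s,s')\mapsto(s+\tau,s'+\tau)$. Therefore $\int k\,d\mathfrak n=0$. Finally, the case $b=a$ and Cauchy–Schwarz show that $|\mathfrak n_h|$ does not concentrate on the axes. So $\int k\,d\mathfrak n_h\to0$. ∎

We apply this to
$$k(s,s')=1_{s<0\le s'}\;\zeta\Big(\frac{s'-s}K\Big)\Big(\frac{|s|s'}{s'-s}-\frac{s'-s}6\Big). \tag{4.9}$$
This function is admissible because $\int_0^1t(1-t)\,dt=\frac16$.

### 4.2 Case $V\asymp1$

Put
$$\mathsf W^*_\psi=\mathsf W_\psi+\frac1{\pi^2h}\int_{V>0}\Big(\frac29V^{3/2}|\nabla\psi|^2-\frac1{12}\psi^2V^{1/2}\Delta V-\frac1{48}\psi^2V^{-1/2}|\nabla V|^2\Big)dx. \tag{4.10}$$
The integral converges by (3.5).

**Proposition 4.3.** *Assume (4.1) and (4.2), and let $V>0$ on $\operatorname{supp}\psi$. Then $\operatorname{Tr}^-(\psi H\psi)=\mathsf W_\psi^*+o(h^{-1})$.*

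*Proof.* (i) *The trace $\operatorname{Tr}\psi^2H_-$.* Let $w$ be supported in $\operatorname{supp}\psi$. We compare $\mathcal Q$ with
$$\mathcal S=\operatorname{Re}\sum_j{\sum}'\,\overline{(a_j)_{nm}}\,(-ihc_j)_{nm}=-\frac{ih}2\sum_j\operatorname{Tr}P[a_j,c_j]=-\frac{h^2}2\operatorname{Tr}Pw\Delta V.$$
By (2.6) and (2.12), the pairs with $\omega>Kh$ contribute at most $(C/K+o(1))h^{-1}$ to $\mathcal Q$ and to $\mathcal S$. For the pairs with $\omega\le2Kh$, we may replace $-ih(c_j)_{nm}$ by $\omega(b_j)_{nm}$ at a cost $o(h^{-1})$, by (2.3) and (2.7). So, with $k$ from (4.9),
$$h\big(\mathcal Q-\tfrac16\mathcal S\big)=h^2\operatorname{Re}\sum_{j,m,n}k(\lambda_m/h,\lambda_n/h)\,\overline{(a_j)_{nm}}\,(b_j)_{nm}+O(1/K)+o(1). \tag{4.11}$$
Proposition 4.2 now gives $\mathcal Q=\frac16\mathcal S+o(h^{-1})$. By (2.9), (2.11) and (4.3), $h\mathcal D_0(w)\to d_0(w)$, where
$$d_\tau(w)=c_0\int w\Big(\frac{10}3(V+\tau)^{3/2}\Delta V+\frac{15}4(V+\tau)^{1/2}|\nabla V|^2\Big)dx.$$

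At the levels $\tau>0$, integration in $\tau$ takes the place of (4.1). Formula (4.11) holds for $H-\tau$, uniformly on any interval $[\tau_1,\tau_2]\subset[0,\infty)$. Integrate it over this interval. Each pair integrates to zero unless it lies within $2Kh$ of an endpoint. By (2.3), the exceptional pairs contribute $O_K(h)$. Hence
$$\int_{\tau_1}^{\tau_2}h\mathcal D_\tau(w)\,d\tau\to\int_{\tau_1}^{\tau_2}d_\tau(w)\,d\tau.$$
By (2.10) we may truncate the integral in (2.13) and approximate $\tau\mapsto w_\tau$ by step functions. This gives
$$h(\operatorname{Tr}\psi^2H_-+\mathsf W_\psi)\to\frac78\int_0^\infty d_\tau(w_\tau)\,d\tau-\frac14d_0(\psi^2/V)=c_0\int\psi^2\Big(\frac58V^{1/2}\Delta V+\frac5{32}\frac{|\nabla V|^2}{V^{1/2}}\Big)dx. \tag{4.12}$$

(ii) *Moving $\psi$ inside.* For $0\le t\le1$ let
$$L_t=e^{t\varphi}He^{t\varphi},\qquad g_t=\psi^2e^{-2t\varphi},\qquad I(t)=\operatorname{Tr}g_t(L_t)_-.$$
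The $L_t$ form an analytic family whose kernels have constant dimension, and $\partial_tL_t=\{\varphi,L_t\}$. In an eigenbasis of $L_t$, first order perturbation theory gives
$$I'(t)=\sum_{m,n}\Big(\frac{(\lambda_n)_--(\lambda_m)_-}{\lambda_n-\lambda_m}(\lambda_n+\lambda_m)-(\lambda_n)_--(\lambda_m)_-\Big)\overline{(g_t)_{nm}}\,\varphi_{nm}=-4\operatorname{Re}{\sum}'r\,\overline{(g_t)_{nm}}\,\varphi_{nm}.$$
Subtracting a constant from $\varphi$ does not change its off-diagonal entries, so Proposition 4.2 applies to the pair $g_t,\varphi$.

For real functions $g,g'$ the double commutator gives
$$\operatorname{Re}{\sum}'\omega\,\overline{g_{nm}}\,g'_{nm}=\tfrac12\operatorname{Tr}P[g,[L_t,g']]=h^2\operatorname{Tr}Pe^{2t\varphi}\nabla g\cdot\nabla g'. \tag{4.13}$$
In particular $I'(t)=O(h^{-1})$, uniformly in $t$. Also $[L_t,\varphi]=-2iha_v$ with $v=e^{2t\varphi}\nabla\varphi$, so (2.6) gives
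$${\sum_{\omega>Kh}}'\,\omega|\varphi_{nm}|^2\le CK^{-2}h^{-1}.$$
By Cauchy–Schwarz and (4.13), the pairs with $\omega>Kh$ thus contribute $O(K^{-1}h^{-1})$. So Proposition 4.2 lets us replace $r$ by $\omega/6$. By (4.13), (4.3) and dominated convergence,
$$h\big(I(0)-I(1)\big)\to\frac2{9\pi^2}\int V^{3/2}(\nabla\psi^2-\psi^2\nabla\varphi)\cdot\nabla\varphi\,dx=\frac2{9\pi^2}\int V^{3/2}\big(|\nabla\psi|^2-|\nabla\psi-\psi\nabla\varphi|^2\big)dx. \tag{4.14}$$

The argument for (3.1), applied to $L_1$ and $\psi e^{-\varphi}$, gives
$$0\le\operatorname{Tr}^-(\psi H\psi)+I(1)\le Ch^{-1}\|\nabla\psi-\psi\nabla\varphi\|^2.$$
For $\varphi=\frac12\log(\psi^2+\delta^2)$ we have $\nabla\psi-\psi\nabla\varphi=\delta^2\nabla\psi/(\psi^2+\delta^2)$, which tends to $0$ in $L^2$ as $\delta\to0$. So a mollification of this $\varphi$ makes the last norm as small as we like. Since $I(0)=\operatorname{Tr}\psi^2H_-$, (4.12) and (4.14) complete the proof. ∎

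### 4.3 General case

**Theorem 4.4.** *Let $V,\psi$ be as in Section 1.1. Assume (4.1) and $\kappa=o(h^{-1/3})$. Then*
$$\mathsf E_\psi^*=\mathsf W_\psi^*+o(h^{-1})=\mathsf E_\psi(0)+o(h^{-1}). \tag{4.15}$$
*If $\mathsf E_\psi(A)\le\mathsf W_\psi^*+o(h^{-1})$, then $\|\partial A\|=o((\kappa h)^{1/2})$.*

*Proof.* By (3.3) we need only consider fields with $\|\partial A\|^2\le C\kappa h$.

Take a smooth $\Theta:\mathbb R\to(0,\frac\pi2]$ equal to $\frac\pi2$ for $t\le1$ and to $1/t$ for $t\ge2$. Put
$$\vartheta=\Theta(V/\delta),\qquad\chi=\cos\vartheta,\qquad\eta=\sin\vartheta.$$
For $h\le h(\delta)$ and $|\alpha|=1,2$ we have $|\partial^\alpha\vartheta|\le C\eta\ell^{-|\alpha|}$, with $\ell$ from Section 3.2 and $C$ independent of $\delta$. So (1.6) gives
$$H\ge\chi H\chi+\eta(H-Ch^2\ell^{-2})\eta.$$
For the upper bound, take $A=0$ and split in the same way by (1.5).

The function $\psi\chi$ is supported in $\{V\ge\delta\}$. Proposition 1.2 with $\nu=h^{1/3}$ costs $C\kappa h^{-2/3}+1=o(h^{-1})$ and produces a field satisfying (4.2). By Proposition 4.3, this piece contributes $\mathsf W^*_{\psi\chi}+o(h^{-1})$ to both bounds.

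To the piece $\psi\eta$, together with the field energy, apply the proof of Theorem 3.2. On each ball $\eta$ is comparable to a constant. So this piece contributes $\mathsf W_{\psi\eta}$, with the error (3.4) carrying an extra factor $\eta^2$ under the integral. Since $V\ge-Ch^{2/3}$ on $\mathcal U$, the upper limit of $h$ times this error is at most
$$C\int_{\mathbb B(0,3)\cap\{V>0\}}\eta^2\big(|\nabla V|^2V^{-1/2}+V^{1/2}\big)dx.$$
By (3.5) this tends to $0$ with $\delta$.

Likewise $V^{3/2}|\nabla\vartheta|^2\le C\eta^2|\nabla V|^2V^{-1/2}$, so the integral in (4.10) for $\psi\chi$ tends to the one for $\psi$. Since $\mathsf W_{\psi\chi}+\mathsf W_{\psi\eta}=\mathsf W_\psi$, (4.15) follows. The last assertion follows by using $2\kappa$ in place of $\kappa$. ∎

**Remark 4.5.**

(i) In [I1, (3.4) and (3.14)] the second term is described as the standard one for $A=0$, with unspecified constants. As printed, it has the powers of $V_+$ higher by one than in (4.10), and no term with $\nabla\psi$. That term cannot be omitted for the localization $\operatorname{Tr}^-(\psi H\psi)$: for $V=1$ it is the whole correction. Formula (4.15) is the corrected statement.

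(ii) If $V\le-c<0$ outside a ball, both theorems also hold for $\psi\equiv1$ and small $h$, with the same proofs. Indeed, all distant balls of the partition then contribute nothing. This gives the global energy asymptotics of [I1, Theorems 2.5 and 2.7] for such $V$. The Hölder estimates for minimizers obtained along the way in [I1] are neither used nor reproved here.
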